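\documentclass[floatfix,twocolumn,prl,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Existence, uniqueness, and stability of the instability fixed point
of first-order phase transitions in the functional renormalization group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct the instability (Yang--Lee) fixed point of the functional
renormalization-group equation for the local potential, without expanding
in the field and without discarding the even part of the potential. Among
solutions whose susceptibility has the positivity implied by the Lee--Yang
theorem, we prove that the fixed point exists if and only if
$\eta<(6-d)/3$, that it is unique, and that at fixed $\eta$ all its
nontrivial perturbations are irrelevant. If $\eta$ is evaluated at the
massless point, a self-consistent solution exists for every $0<d<6$. It
obeys explicit bounds and reproduces the one-loop static and dynamic
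exponents. If $\eta$ is evaluated at zero field, as in earlier work with
odd potentials, there is no such solution for $d\leq4.55$.
\end{abstract}

\maketitle

A system driven through a first-order phase transition can leave its
metastable phase by nucleation or through an instability. Zhong and Chen
\cite{zhong} proposed that scaling along the second route is governed by an
instability fixed point (IFP) of a cubic theory. Its coupling is imaginary,
and it coincides with the fixed point of the Yang--Lee edge
\cite{yang,fisher}. Since the Boltzmann weight is then complex, the usual
positivity arguments fail. It is therefore natural to ask whether the IFP
really solves a nonperturbative renormalization-group (RG) equation, or
only the truncations used to look for it.

The functional RG (FRG) \cite{wetterich} is well suited to this question.
Li and Zhong \cite{li} located the IFP with a polynomial potential made of
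a mass term and odd powers, and computed the exponents $\eta$ and $z$.
Later studies kept all powers up to a finite order \cite{an,zambelli}. The
most advanced one reaches fourth order in derivatives and finds that the
convergence of the field expansion depends strongly on the expansion point
\cite{kockler}. Nonpolynomial solutions have been found by numerical
shooting down to $d=2$, but for purely imaginary odd potentials
\cite{zambelli,benedetti}, a form that the flow does not preserve.
Elsewhere, $z$ has been computed to three loops \cite{breuer,adzhemyan},
and the edge of the hierarchical model has been studied numerically
\cite{baker}. For real even potentials, Felder \cite{felder} proved that
non-Gaussian fixed points exist in the local potential approximation. We
know of no corresponding proof for the IFP.

Here we give such a proof for the full complex potential, with no small
parameter, and we also prove uniqueness and linear stability. We use a
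Legendre transformation of the kind that relates the optimized flow to
Polchinski's \cite{morris}, and then a Laplace transformation, as in the
theory of coagulation \cite{menon}. The new observation is that the IFP
becomes a positive log-convex function, and that log-convexity restores a
maximum principle.

We take a scalar field with Model A dynamics and the regulator
$R_k=Z_k(k^2-q^2)\Theta(k^2-q^2)$ \cite{litim}. The dimensionless potential
flows, independently of the dynamics, according to
\begin{equation}
\partial_sU=-dU+(\Delta\varphi+B)U_\varphi+cG,\quad
G=\frac{1}{1+U_{\varphi\varphi}},
\label{flow}
\end{equation}
where $s=\ln(k/\Lambda)$, $\Delta=(d-2+\eta)/2$, and $c=1-\eta/(d+2)$. The
constant $B$ lets the origin of the field run with $k$ \cite{an,kockler}.
A shift of $\varphi$ removes it unless $\Delta=0$. For $B=0$, the second
derivative of Eq.~(\ref{flow}) is the potential equation of Ref.~\cite{li}.
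If $Z_k$ and the kinetic coefficient are field independent, the exponents
are \cite{li}
\begin{equation}
\eta=U_{\varphi\varphi\varphi}^2G^4,\qquad z=2-\eta+\tfrac32c\,\eta,
\label{etaz}
\end{equation}
evaluated at a chosen renormalization point. We first treat $d>0$ and
$\eta<2$ as parameters, so that the results hold however $\eta$ is
determined.

Let $\theta_h=d-\Delta$ and $\sigma=\Delta/\theta_h\in(-1,1)$. With
$\zeta^2=c/\theta_h=2/(d+2)$, put
\begin{equation}
\varphi=i\zeta m,\quad \varphi+U_\varphi=i\zeta y,\quad
B=i\zeta\theta_h\beta .
\end{equation}
The two signs of $\zeta$ give complex conjugate fixed points. We use the
source $y$ as the independent variable, so that $G=m'(y)$. The first
$\varphi$ derivative of the fixed-point condition becomes
\begin{equation}
G'+bG=\sigma m+\beta,\qquad b=y+\beta-(1-\sigma)m .
\label{first}
\end{equation}
Up to shifts of $y$ and $m$, this is equivalent to
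\begin{equation}
G''+(bG)'=\sigma G,\qquad b'=1-(1-\sigma)G .
\label{ode}
\end{equation}

A boundary condition is needed. In a ferromagnet the zeros $y_i$ of the
partition function are real in this variable \cite{yang}. Those to the left
of an edge contribute $\sum_i(y-y_i)^{-2}$ to the susceptibility, which is
the Laplace transform of a positive function. We therefore call a solution
of Eq.~(\ref{ode}) \emph{admissible} if, in some right half-plane,
\begin{equation}
G(y)=\int_0^\infty e^{-ny}\nu(dn)=O(|y|^{-\alpha})
\label{adm}
\end{equation}
with a nonzero measure $\nu\geq0$ and some $0<\alpha<1$. Regularity is thus
imposed along vertical lines, where the source changes by real amounts,
rather than along the real $\varphi$ axis.

Our first result is the following. \emph{An admissible solution exists if
and only if $\sigma<1/2$, that is, $\eta<(6-d)/3$. It is unique up to
translations of $y$. It behaves as $y^{\sigma-1}$ at large $y$, and
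$\nu(dn)=nf(n)dn$ with $f>0$ and}
\begin{equation}
0<n^2(\ln f)''<1+\sigma .
\label{strip}
\end{equation}
For $\eta=0$ the condition is exactly $d<6$.

We begin with necessity. Let $y_0$ be the abscissa of convergence of
Eq.~(\ref{adm}). If $y_0=-\infty$, both $G$ and $b$ tend to $+\infty$ as
$y\to-\infty$. Then $G''=-bG'+(1-\sigma)G(G-1)\geq(1-\sigma)G(G-1)$ forces
a blowup at finite $y$. Hence $y_0$ is finite. If $G$ stayed bounded as
$y\downarrow y_0$, so would $b$ and $G'$, and Eq.~(\ref{ode}) would
continue $G$ analytically through $y_0$. This is impossible, because the
transform of a positive measure is singular at its abscissa \cite{widder}.
So $G$ decreases from $\infty$ to $0$ on $(y_0,\infty)$, and there is one
\emph{massless point} $y_*$, where $G=1$.

Define the positive moments $M_p=(-1)^{p-1}G^{(p-1)}$. Differentiating
Eq.~(\ref{first}) $p\geq1$ times gives
\begin{align}
M_{p+2}={}&bM_{p+1}-(p-\sigma)M_p\nonumber\\
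&+(1-\sigma)\sum_{j=1}^p\binom pjM_jM_{p+1-j}.
\label{rec}
\end{align}
At $y_*$, the cases $p=1,2$ yield $b=M_3/M_2$ and
\begin{equation}
M_2M_4-M_3^2=(1-2\sigma)M_2^2 .
\label{var}
\end{equation}
The decay in Eq.~(\ref{adm}) prevents $\nu$ from being a point mass, so the
left side is positive by the Schwarz inequality. Thus $\sigma<1/2$, which
we assume from now on.

Next we determine the behavior at large $y$. Say that an analytic function
$Y$ has \emph{order} $\gamma$ if, for each $p\geq0$,
$Y^{(p)}=O(|y|^{\gamma-p})$ in a right half-plane. By Eq.~(\ref{adm}),
$b-y=O(|y|^{1-\alpha})$. Suppose that $G^{(q)}=O(|y|^{-\alpha-q})$ for
$q\leq p$. Cauchy's estimate gives $G^{(p+2)}=O(|y|^{-\alpha-p})$. The
$p$th derivative of Eq.~(\ref{ode}), solved for $bG^{(p+1)}$, then gives
the bound for $q=p+1$. So $G$ has order $-\alpha$. Now write
\begin{equation}
y^\sigma(y^{1-\sigma}G)'=-G''-(b-y)G'+(1-\sigma)G^2 .
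\label{boot}
\end{equation}
If $G$ has order $\gamma$, the right side has order $\gamma-\alpha$.
Integrating repeatedly, with $\alpha$ slightly reduced if a logarithm would
arise, we find that $G-Cy^{\sigma-1}$ has order $\sigma-1-\alpha'$ for some
$C$ and some $\alpha'>0$. On the real axis $M_3/M_2$ decreases with $y$, so
Eq.~(\ref{rec}) with $p=1$ gives
$-G'/G\leq(1-\sigma)/y+O(y^{-1-\alpha})$. Hence $C>0$.

A function of order $-\gamma<0$ is the Laplace transform of a function that
is smooth for $n>0$, exponentially bounded, and $O(n^{\gamma-1})$ at $0$.
The same bounds hold after applying powers of $n\partial_n$. To see this,
integrate the inversion formula by parts and take the contour at
$\mathrm{Re}\,y=\mathrm{const}+1/n$. It follows that $\nu$ has a smooth
density $g=nf$, with
\begin{equation}
f(n)=An^{-1-\sigma}[1+O(n^{\alpha'})],\qquad A>0 .
\label{small}
\end{equation}

We can now transform the fixed-point equation. Up to a constant,
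$m=\int_0^\infty[\Theta(1-l)-e^{-ly}]f(l)dl$. With $g=0$ for negative
arguments, Eq.~(\ref{ode}) becomes, for $n>0$,
\begin{align}
&(n-\sigma/n-b_0)g-g'\nonumber\\
&\quad=(1-\sigma)\int_0^\infty[g(n-l)-\Theta(1-l)g(n)]f(l)dl,
\label{coag}
\end{align}
where $b_0$ is a constant. At a first zero of $g\geq0$, the left side would
vanish and the right side would be positive. Hence $f>0$. Put $h=\ln f$ and
\begin{align}
P_n(l)&=(1-\sigma)f(l)f(n-l)/f(n),\nonumber\\
S_n(l)&=h'(n)-h'(n-l),
\end{align}
so that $\partial_nP_n=-P_nS_n$. After division by $g$ and folding about
$l=n/2$, the right side of Eq.~(\ref{coag}) equals
$\int_0^{n/2}[P_n-(1-\sigma)f]dl+(1-\sigma)\int_1^{n/2}f\,dl$. One more
derivative gives our basic equation,
\begin{align}
h''+N&=1+(1+\sigma)/n^2,\label{basic}\\
N[h](n)&=\tfrac12P_n(n/2)-\int_0^{n/2}P_n(l)S_n(l)dl .\nonumber
\end{align}
Adding a multiple of $n$ to $h$ leaves it unchanged and translates $y$.

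Conversely, let $h$ solve Eq.~(\ref{basic}) for all $n>0$ and obey
Eqs.~(\ref{strip}) and (\ref{small}). Then $g'/g=O(1+1/n)$, so $g$ has a
Laplace transform $G$. Splitting the integral at $n=1/|y|$ and integrating
by parts gives $G=O(|y|^{-1/2})$. Equation~(\ref{coag}) holds for some
$b_0$, which defines $b$. Therefore $G''+(bG)'-\sigma G$ is the transform
of a distribution supported at $n=0$, that is, a polynomial. It vanishes as
$y\to+\infty$, so it is zero, and $G$ is admissible.

Equation~(\ref{basic}) is an initial-value problem with the single
parameter $A$. For a function $\rho$ with $j\rho''(j)$ integrable at $0$,
and for $l\leq n/2$,
\begin{align}
E_n(l)&\equiv\rho(l)+\rho(n-l)-\rho(n)\nonumber\\
&=\rho(0)-\int_0^n\min(j,l,n-j)\rho''(j)dj .
\label{E}
\end{align}
Apply this to $\rho=\ln(n^{1+\sigma}f)$ and set $u=1+\sigma-n^2h''$. Then
Eq.~(\ref{basic}) reads $u=n^2(N-1)$, or
\begin{equation}
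u(n)=-n^2+(1-\sigma)An^{1-\sigma}\Phi[u(n\,\cdot)],
\label{volt}
\end{equation}
where
\begin{align*}
\Phi[v]&=\tfrac12Q(\tfrac12)-\int_0^{1/2}\!dx\,Q(x)
\int_{1-x}^1\frac{1+\sigma-v(t)}{t^2}dt,\\
Q(x)&=\frac{\exp\int_0^1\min(t,x,1-t)v(t)t^{-2}dt}{[x(1-x)]^{1+\sigma}} .
\end{align*}
For $\sigma<0$ we have $N=\partial_n\int_0^{n/2}P_n\,dl$, and Euler's beta
integral gives $\Phi[0]=\Gamma(1-\sigma)^2/\Gamma(1-2\sigma)$. By
analyticity this holds for all $\sigma<1/2$, and it is positive.

The functional $\Phi$ is analytic in the norm $\sup|v(t)|/t^{1/2}$ and
bounded on bounded sets. Equation~(\ref{volt}) is a Volterra equation whose
kernel has an integrable singularity at $t=1$. The usual contraction
argument \cite{volterra} gives a unique local solution. It continues as
long as it stays bounded, and it depends continuously on $A\geq0$ and
$\sigma$. For any admissible solution, Eq.~(\ref{small}) gives
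$u=O(n^{\alpha'})$ and Eq.~(\ref{volt}) improves this to $O(n^{1-\sigma})$,
so it is one of these solutions. When $[0,n]$ is rescaled to $[0,1]$, $n$
enters only through the parameters $n^2$ and $An^{1-\sigma}$. By the
implicit function theorem $u$ is analytic in them. Thus $u$ is smooth for
$n>0$ and starts out positive and increasing, as $an^{1-\sigma}$ with
$a=(1-\sigma)A\Phi[0]$.

The maximum principle comes from linearizing Eq.~(\ref{basic}). Vary $h$ by
a smooth $\rho$, with $\rho$ and $n\rho'$ bounded at $0$, and let
$w=n\rho'-\rho$. We claim that $\rho''+\delta N=\mathcal{L}w$, where
\begin{align}
\mathcal{L}w&=\frac{w'}{n}-Nw-\int_0^nK(n,j)[w(n)-w(j)]dj,\label{L}\\
K(n,j)&=j^{-2}\int_0^jlP_n(l)S_n(l)dl .\nonumber
\end{align}
The essential point is that $K\geq0$ whenever $h$ is convex on $(0,n]$.
For bounded $n$, Eq.~(\ref{small}) also gives
\begin{equation}
K(n,nx)=O\big(n^{-2-\sigma}x^{-\sigma}(1-x)^{-1-\sigma}\big).
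\label{K}
\end{equation}

To prove the claim, note that $\rho''=w'/n$, and suppose first that $\rho$
vanishes near $0$. Then $\delta N=\partial_n\int_0^{n/2}P_nE_n\,dl$. Since
$(\rho/n)'=w/n^2$,
\[
E_n(l)=-l\int_l^n\frac{w}{j^2}dj-(n-l)\int_{n-l}^n\frac{w}{j^2}dj .
\]
With $P_n(l)=P_n(n-l)$, we obtain
\[
\delta N=-\partial_n\int_0^n dj\,\frac{w(j)}{j^2}\int_0^jlP_n(l)dl .
\]
If $w$ vanishes at the value of $n$ considered, Eq.~(\ref{K}) allows us to
differentiate under the integral, and $\delta N=\int_0^nKw\,dj$. By
linearity, Eq.~(\ref{L}) follows, except possibly for the coefficient of
$w(n)$. A cutoff near $0$ and dominated convergence extend this formula to
all the $\rho$ above, by Eq.~(\ref{K}) and $P_nS_n=O(l^{-\sigma})$. The
choice $\rho=1$, for which $w=-1$ and $\delta N=N$, fixes the coefficient.

Now $h(tn)+2\ln t$ solves Eq.~(\ref{basic}) with the first term on the
right replaced by $t^2$. Its derivative at $t=1$ is $\rho=nh'+2$, for which
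$w=-(1-\sigma+u)$. Hence $\mathcal{L}w=2$. With $N=1+u/n^2$, this reads
\begin{align}
nu'={}&(1-\sigma+u)u-(1+\sigma-u)n^2\nonumber\\
&+n^2\int_0^nK(n,j)[u(n)-u(j)]dj .
\label{ric}
\end{align}

Existence follows by shooting in the manner of Wa\.zewski \cite{waz}. For
each $A>0$, follow $u$ until it first leaves the strip $0<u<1+\sigma$. Up
to that point $K\geq0$. By Eq.~(\ref{ric}), $u'<0$ if the exit is at $u=0$,
and $u'>0$ if it is at $u=1+\sigma$. Both crossings are transversal, so the
two kinds of exit define disjoint open sets of $(A,\sigma)$.

Small $A$ gives a lower exit, because $u\to-n^2$ on $[0,1]$ as $A\to0$.
Large $A$ gives an upper exit. Indeed, while $u$ increases inside the
strip, Eq.~(\ref{ric}) gives $nu'\geq(1-\sigma)u-(1+\sigma)n^2$. Hence
$u\geq an^{1-\sigma}-n^2$ and $nu'\geq(1-\sigma)an^{1-\sigma}-2n^2$. For
$a>4$, $u$ therefore keeps increasing and reaches $1+\sigma$ before $n=1$.
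Since $(0,\infty)$ is connected, some $A_*$ gives no exit. Its solution
obeys Eq.~(\ref{strip}) for all $n$ and is thus admissible. This is the
IFP. Note that it has $N>1$ and $S_n\geq0$.

For uniqueness, let $\tilde h$ be any admissible solution, with amplitude
$\tilde A$, and put $\rho=\tilde h-h$. Then $\tilde P_n=P_ne^{E_n}$.
Suppose that $\tilde A>A_*$, so that $\rho(0)>0$ and $\rho''<0$ near $0$.
While $\rho$ is concave on $(0,n]$, we have $\tilde S_n\leq S_n$, and
Eq.~(\ref{E}) gives $\rho(0)\leq E_n(l)\leq E_n(n/2)$. Consequently
$N[\tilde h]\geq e^{E_n(n/2)}N[h]$, and
\begin{equation}
-\rho''=N[\tilde h]-N[h]\geq\tilde A/A_*-1>0 .
\end{equation}
Concavity thus persists for all $n$, and $\tilde f$ decays at least as a
Gaussian. This means $y_0=-\infty$, which was excluded above. If
$\tilde A<A_*$, the comparisons reverse and give
$\rho''\geq1-\tilde A/A_*>0$, so $\tilde f$ grows too fast to have a
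Laplace transform. Hence $\tilde A=A_*$ and $\tilde u=u$. This proves the
first result.

The IFP is also continuous in $\sigma$. By uniqueness and connectedness,
every $A<A_*$ gives a lower exit and every $A>A_*$ an upper one. These
properties are open in $(A,\sigma)$, so $A_*(\sigma)$ is continuous. With
the normalization $h'(1)=0$, so is $h$, locally uniformly in $n$.
Equation~(\ref{strip}) gives $y_0=h'(\infty)$ and
$|h'(n)-y_0|\leq(1+\sigma)/n$. By dominated convergence, $y_*$ and all the
$M_p(y_*)$ are continuous.

We turn to the exponents. Let $r_p=M_{p+1}/M_p$ and $\lambda=r_1=-G'/G$.
Equation~(\ref{etaz}) says that $\eta=-(d+2)\lambda^2/2$, while the
definition of $\sigma$ says that $\eta=d+2-2d/(1+\sigma)$.
Self-consistency is therefore the single condition
\begin{equation}
\frac{4d}{d+2}=(1+\sigma)(2+\lambda^2).
\label{self}
\end{equation}
Our second result is the following. \emph{With $\lambda$ taken at the
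massless point, Eq.~(\ref{self}) has a solution for every $0<d<6$. With
$\lambda$ taken at $\varphi=0$ and $B=0$, it has none for $d\leq4.55$.}

The proof uses moment inequalities of Borell's type \cite{borell}. Let
$\langle\cdot\rangle_p$ denote the average with weight $n^{p+1}fe^{-ny}$.
Integration by parts gives
\[
\frac{p+1}{r_p}=\langle y-h'\rangle_p,\quad
\frac{p-\sigma}{r_p}=\Big\langle y-h'-\frac{1+\sigma}{n}\Big\rangle_p .
\]
By Eq.~(\ref{strip}), the first function averaged decreases with $n$ and
the second increases. Raising $p$ shifts the weight to larger $n$, so for
every $y>y_0$,
\begin{equation}
\frac{p+2}{p+1}\leq\frac{r_{p+1}}{r_p}\leq\frac{p+1-\sigma}{p-\sigma}.
\label{ratio}
\end{equation}

At the massless point, the choice made in Refs.~\cite{an,kockler},
Eq.~(\ref{var}) reads $1-2\sigma=r_2(r_3-r_2)$. Equation~(\ref{ratio}) then
yields
\begin{equation}
\frac{(1-\sigma)^2(1-2\sigma)}{2-\sigma}\leq\lambda^2
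\leq\frac43(1-2\sigma).
\label{bounds}
\end{equation}
The right side of Eq.~(\ref{self}) is continuous in $\sigma$. By
Eq.~(\ref{bounds}), it tends to $0$ as $\sigma\to-1$ and to $3$ as
$\sigma\to1/2$. It therefore takes the value $4d/(d+2)$ for each $0<d<6$.
Every such solution has $\eta<0$ and
$z=2+\eta/2-3\eta^2/[2(d+2)]<2$.

As a check, let $\delta=1-2\sigma\to0$. At $y_*$ we have $b=r_2$ and
$r_p=O(\delta^{1/2})$, so $M_{p+2}-bM_{p+1}=O(\delta)M_p$.
Equation~(\ref{rec}) with $p=3,4$ gives $M_3=3\lambda^2$ and
$M_4=15\lambda^3$, with relative errors $O(\delta)$. Equation~(\ref{var})
then gives $\lambda^2=\delta/6+O(\delta^2)$, and Eq.~(\ref{self}) gives
$\epsilon\equiv6-d=6\delta+O(\delta^2)$. Hence
\begin{equation}
\eta=-\epsilon/9+O(\epsilon^2),\qquad z=2-\epsilon/18+O(\epsilon^2),
\end{equation}
which are the known one-loop values \cite{fisher,breuer}.

The origin, used in Refs.~\cite{li,zambelli,benedetti}, is the point where
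$\sigma m+\beta=0$. By Eq.~(\ref{first}), this quantity behaves as
$Cy^\sigma$ at large $y$, and its derivative is $\sigma G$. For
$\sigma\leq0$ it is thus positive on $(y_0,\infty)$, and the origin is not
reached. For $\sigma>0$ it vanishes once, since $m\to-\infty$ at $y_0$;
otherwise Eq.~(\ref{first}) would keep $G$ bounded. At that zero
$b=\lambda$. Eliminating $G$ between the cases $p=1,2$ of Eq.~(\ref{rec})
gives
\begin{align}
1-2\sigma&=r_2r_3-4\lambda r_2+3\lambda^2\nonumber\\
&\leq\lambda^2\Big[\frac{3-\sigma}{2-\sigma}x^2-4x+3\Big]
\leq\frac{(1+\sigma)\lambda^2}{(1-\sigma)^2}.
\end{align}
Here $x=r_2/\lambda$ lies between $3/2$ and $(2-\sigma)/(1-\sigma)$, and
the bracket increases on this interval. Equation~(\ref{self}) now requires
\begin{equation}
\frac{4d}{d+2}\geq3-2\sigma+5\sigma^2-2\sigma^3>2.78,
\label{nogo}
\end{equation}
where the minimum of the cubic lies at $\sigma=(5-\sqrt{13})/6$. This
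forces $d>4.55$ and proves the second result.

\begin{table}[tp]
\caption{Anomalous dimension. $^a$Odd potential, constant $Z_k$, at the
origin \cite{li}. $^b$This work, at the origin; the bound for $d=5$ applies
if a solution exists. $^c$This work, at the massless point. $^d$Fourth
order of the derivative expansion \cite{kockler}.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
$d$ & $5$ & $4$ & $3$\\
\hline
$\eta^a$ & $-0.176$ & $-0.427$ & $-0.669$\\
$\eta^b$ & $<-0.21$ & none & none\\
$\eta^c$ & $<-0.16$ & $<-0.59$ & $<-1.8$\\
$\eta^d$ & $-0.153(7)$ & $-0.352(9)$ & $-0.575(9)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} compares these bounds with published values. At the
massless point, the right side of Eq.~(\ref{self}) is at least
$(5-\sigma-\sigma^2+3\sigma^3-2\sigma^4)/(2-\sigma)$, which increases with
$\sigma$. This gives $\sigma<0.396$, $0.213$, and $-0.12$ for $d=5$, $4$,
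and $3$. At the origin, Eq.~(\ref{nogo}) gives $\sigma<0.386$ for $d=5$.
The reasonable values obtained in $d=3$ and $4$ from an odd potential and a
constant $Z_k$ are thus lost when the even terms are restored. Accurate
exponents require more of the derivative expansion than Eq.~(\ref{etaz})
retains. The first result is unaffected, since it holds equally when the
accurate $\eta$ is inserted in Eq.~(\ref{flow}).

It remains to examine the flow near the IFP. At fixed $\eta$ and $B$, a
perturbation $\psi e^{-\theta\theta_hs}$ of $U$ obeys
\begin{equation}
\psi''+b\psi'=(1+\sigma-\theta)\psi ,
\label{eig}
\end{equation}
and it is irrelevant if $\mathrm{Re}\,\theta<0$. The span of $1$, $m$, and
$y$ describes a constant, a shift of the source, and a shift of the field,
with exponents $\theta\theta_h=d$, $d-\Delta$, and $\Delta$. Our third
result is the following. \emph{Every solution of Eq.~(\ref{eig}) outside
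this span that is analytic and polynomially bounded in a right half-plane
has $\mathrm{Re}\,\theta<0$.} Complex $\theta$ are included.

Suppose that $\mathrm{Re}\,\theta\geq0$, and put $\mu=1+\sigma-\theta$. The
argument leading to Eq.~(\ref{boot}), applied to
$y\psi'-\mu\psi=-\psi''-(b-y)\psi'$ and followed by the same integrations,
shows that $\psi$ has order $1+\sigma$. So $\psi''$ is the transform of
$g\rho$, where $\rho$ and $n\rho'$ are bounded at $0$ and exponentially
bounded at infinity. Differentiating Eq.~(\ref{eig}) twice shows that the
variation of $G''+(bG)'-\sigma G$ under $\delta G=\psi''$,
$\delta b=-(1-\sigma)\psi'$ equals $-\theta\psi''$. We transform this
relation, divide by $-ng$, and differentiate, as in the derivation of
Eq.~(\ref{basic}). The outcome is
\begin{equation}
\mathcal{L}w=\theta(\rho/n)'=\theta w/n^2 .
\label{eigw}
\end{equation}

We compare $w$ with a barrier. The function
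$Y_0=\exp[\frac12\int_0^njN(j)dj]$ is increasing, so
$\mathcal{L}Y_0\leq-NY_0/2\leq-1/2$. Moreover $Y_0\geq e^{n^2/4}$. Let
$Y_1\geq0$ be smooth, equal to $\ln(1/n)$ near $0$, and zero for $n\geq1$.
By Eq.~(\ref{K}), $\mathcal{L}Y_1\leq-n^{-2}+O(n^{-1-\sigma})<0$ for small
$n$. Elsewhere $\mathcal{L}Y_1$ is bounded, because Eq.~(\ref{strip}) gives
$K(n,j)=O(j^{-\sigma})$ uniformly for $j\leq1$ and $n\geq2$. Hence
$Y=Y_0+\kappa Y_1$ satisfies $\mathcal{L}Y<0$ everywhere for small
$\kappa>0$.

The ratio $|w|/Y$ tends to zero at both ends of $(0,\infty)$. If
$w\not\equiv0$, we may multiply it by a complex constant so that
$|w|\leq Y$, with $w=Y$ at some $n_1$. Since $K\geq0$, Eqs.~(\ref{L}) and
(\ref{eigw}) give, at $n_1$,
\begin{equation}
0\leq(\mathrm{Re}\,\theta)\,Y/n_1^2=\mathcal{L}(\mathrm{Re}\,w)
\leq\mathcal{L}Y<0 ,
\end{equation}
a contradiction. So $w=0$ and $\rho\propto n$. Then $\psi''\propto m''$,
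and $\psi$ lies in the span of $1$, $m$, and $y$. This proves the third
result.

To conclude, the IFP is an exact solution of the FRG equation for the local
potential whenever $\eta<(6-d)/3$, including the regime $\Delta\leq0$. It
is the only admissible solution, and at fixed $\eta$ it is linearly stable
apart from the trivial shifts. A self-consistent $\eta$ exists in every
dimension below six at the massless point, but not in $d=3$ or $4$ at the
origin. These statements concern Eq.~(\ref{flow}) and the class
(\ref{adm}). They do not sharpen the best numerical exponents
\cite{kockler,adzhemyan}, and they do not decide whether a real driven
system reaches the IFP. They do show that this fixed point is not a product
of the $\epsilon$ expansion or of a truncation in the field.

\end{document}
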